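\documentclass[twoside,11pt]{article}

\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\SetKwInput{KwInput}{Input}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Kp}{K^{\circ}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
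\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE Characterizing the polynomial-time minimax rate of regression under symmetric convex constraints}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, up to logarithmic factors, the best risk that an efficient estimator can attain in regression over an arbitrary origin-symmetric convex body $K\subset\RR^p$ given by an oracle. With $n$ observations and noise level $\sigma$, the rate is $\omega(K)^2$, where
\[
\omega(K)=\sup_{\lambda>0}\ \rad(S_\lambda)\cdot\min\Big\{\lambda,\ \frac{\sigma}{\sqrt n}\,w(S_\lambda)\Big\},
\qquad S_\lambda=\lambda^{-1}K\cap\lambda \Kp .
\]
Here $\Kp$ is the polar body, $\rad$ is the Euclidean radius and $w$ is the Gaussian width. One convex program attains this rate for every $K$, in polynomial time and without knowing $\sigma$. Conversely, every $K$ is within a polylogarithmic factor of a body on whose rotations no estimator making polynomially many queries does better. The lower bound uses no complexity assumption. It rests on a geometric theorem: for every norm on $\RR^p$, the space splits into logarithmically many orthogonal blocks, each satisfying an $MM^*$ estimate. We also show that the classical Gaussian width fixed point is exactly the monotone envelope of $\omega$. It is therefore, up to logarithms, the best rotation-invariant and monotone guarantee that an efficient estimator can have. We compute the rate for ellipsoids and $\ell_a$ balls.
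\end{abstract}

\section{Introduction}

The minimax rate of regression over a bounded convex class is determined by its local metric entropy \citep{PN24}. The estimator that attains it searches a tree of maximal packings and is computationally intractable. Least squares can be computed whenever the constraint is tractable, but it can be far from minimax. This leaves open which rate can be attained \emph{efficiently} for a given constraint. We answer this question, up to logarithmic factors, for every symmetric convex constraint that is accessed through an oracle. The answer depends on how the constraint intersects its polar body. In general it differs by powers of the dimension both from the entropy rate and from the rate of least squares.

\subsection{Problem Formulation and Notation}

A \emph{body} is a compact convex set $K=-K\subset\RR^p$ with nonempty interior. We observe independent pairs $(X_i,Y_i)$, $i\le n$, with
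\[
Y_i=\langle X_i,\theta\rangle+\xi_i,\qquad \theta\in K,
\]
where $\xi_i\sim\cN(0,\sigma^2)$ is independent of $X_i$. The $X_i$ are copies of an isotropic sub-Gaussian vector $X$. That is, $\EE XX^\top=I$ and $\|\langle X,e\rangle\|_{\psi_2}\le b$ for all unit vectors $e$. The squared $L_2(\PP_X)$ loss is then $\|\hat\theta-\theta\|_2^2$. This is the setting of \citet[Section 5.1]{PN24}. Every finite-dimensional, compact, symmetric, convex, sub-Gaussian function class takes this form in an orthonormal basis of its span. We assume no relation between $n$ and $p$.

Let $B$ be the Euclidean unit ball. Radii with $r_0B\subseteq K\subseteq r_1B$ are given, and the diameter is bounded in the sense that $r_1\le D\sigma$. We put
\[
\tau=\sigma/\sqrt n,\qquad \kappa=r_1/r_0,\qquad L=\log(ep\kappa).
\]
The letter $C$ denotes absolute constants, and $\lesssim$, $\gtrsim$, $\asymp$ hide constants that depend at most on $b$ and $D$. The minimax risk is of order ${\varepsilon^*}^2\wedge\operatorname{diam}(K)^2$, where $\varepsilon^*=\sup\{\varepsilon:n\varepsilon^2\le\log\cM^{\mathrm{loc}}_K(\varepsilon)\}$ and $\log\cM^{\mathrm{loc}}_K$ is the local metric entropy \citep{PN24}.

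Throughout, $g\sim\cN(0,I)$. For a compact set $S$ we write $h_S(y)=\max_{x\in S}\langle x,y\rangle$, $w(S)=\EE h_S(g)$ and $\rad(S)=\max_{x\in S}\|x\|_2$. The norm with unit ball $K$ is $\|\cdot\|_K$. Its dual norm is $\|\cdot\|_{\Kp}=h_K$, with unit ball $\Kp$.

\begin{definition}[Oracle Estimators]
The oracle of a body $K$ answers a query $y\in\RR^p$ with the Euclidean projection $\Pi_K(y)$ and the numbers $\|y\|_K$ and $\|y\|_{\Kp}$. A \emph{$T$-query estimator} is a measurable, possibly randomized procedure that sees the data, makes at most $T$ adaptive queries, and outputs a point of $\RR^p$.
\end{definition}

Our lower bound allows unlimited computation between queries. Our upper bound needs only membership queries and runs in polynomial time.

\begin{definition}[Query-Limited Minimax Risk]\label{def:risk}
For $\Gamma\ge1$, let $\cK_\Gamma(K)$ be the set of bodies $K'$ such that $\Gamma^{-1}UK\subseteq K'\subseteq UK$ for some orthogonal matrix $U$. Define
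\[
\cR_{T,\Gamma}(K)=\inf_{\hat\theta}\ \sup_{K'\in\cK_\Gamma(K)}\ \sup_{\theta\in K'}\ \EE\|\hat\theta-\theta\|_2^2 .
\]
The infimum is over $T$-query estimators. They may be designed for $K$, and they are run with the oracle of $K'$.
\end{definition}

We will take $\Gamma$ polylogarithmic. All members of $\cK_\Gamma(K)$ then have the same entropy rate up to logarithms, and $\cR_{T,\Gamma}(K)$ measures what can be done efficiently for a constraint of the shape of $K$. Both features of the family are needed. Without the rotation, the estimator knows the constraint up to the factor $\Gamma$ in advance, and counting queries says nothing. Without the factor $\Gamma$, the answer depends on the exact algebraic form of $K$. An ellipsoid, for instance, is determined by $O(p^2)$ values of its norm.

\begin{definition}[Polar Rate]\label{def:omega}
For $\lambda>0$ let
\[
S_\lambda=S_\lambda(K)=\lambda^{-1}K\cap\lambda\Kp=\{x:\|x\|_K\le1/\lambda,\ \|x\|_{\Kp}\le\lambda\}.
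\]
We define
\[
\omega(K)=\sup_{\lambda>0}\ \rad(S_\lambda)\cdot\big(\lambda\wedge\tau w(S_\lambda)\big).
\]
\end{definition}

Our main result is Theorem \ref{thm:main}. Suppose for simplicity that $p$ and $\kappa$ are at most polynomial in $n$, and that $T$ is a sufficiently large power of $n$. The theorem then states that, for a suitable $\Gamma$ of order $\log^6n$, every body $K$ satisfies
\[
\Gamma^{-2}\,\omega(K)^2\ \lesssim\ \cR_{T,\Gamma}(K)\ \lesssim\ \Gamma^{3}\,\omega(K)^2 .
\]

\subsection{Related Works}

Entropy characterizations of minimax rates are developed in \citet{YB99}, \citet{Men17}, \citet{Ney22} and \citet{PN24}. The last of these raises the question of a polynomial-time counterpart for linear functionals over sets that admit projections.

Least squares is governed by localized Gaussian widths \citep{Cha14}. Its suboptimality is studied by \citet{BM93}, \citet{Zha13}, \citet{PN24b} and \citet{AJPU25}, among others. These results concern one estimator. Similarly, the trade-offs of \citet{CJ13} concern projections onto convex relaxations.

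The closest works are \citet{Ney25} and \citet{Ney26}. The first gives a near-minimax polynomial-time estimator for type-2 bodies over which quadratic forms can be approximately maximized. The second gives one for norms that are invariant under permutations and sign changes in a known basis. Both use structure that a projection oracle does not supply. An appendix of \citet{Ney25} also exhibits a tractable body for which efficient minimax estimation would contradict a low-degree conjecture. So a gap between statistical and computational rates was already expected for some bodies. We are not aware of an earlier determination of the efficient rate for a general body.

Our estimator minimizes a norm of the residual. In this it follows the Dantzig selector \citep{CT07}, its version for general norms \citep{CCB14}, and polyhedral estimates \citep{JN20}. What is new is the choice of the norm, and its optimality. The support function and the gauge of $S_\lambda$ are the $K$- and $J$-functionals of interpolation theory for the pair $(\|\cdot\|_K,\|\cdot\|_{\Kp})$, and Lemma \ref{lem:interp} adapts the fundamental lemma of that theory \citep[Section 3.3]{BL76}.

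Hiding a long direction behind a Euclidean ball is a standard device in oracle lower bounds; see \citet{BGKKLS01} and, for quadratic maximization, \citet{BLN21}. Here the body is prescribed, and we may change it only by a logarithmic factor. The $MM^*$ estimate of \citet{Lew79}, \citet{FT79} and \citet{Pis89} makes any body resemble a ball after a linear change of variables. Such a change would alter the loss and the noise. Theorem \ref{thm:blocks} extends the variational argument behind that estimate so that the Euclidean structure is kept.

\subsection{Organization}

Section \ref{sec:lower} gives the decomposition theorem and the lower bound. Section \ref{sec:upper} defines the estimator, bounds its risk, and combines the two bounds. Section \ref{sec:width} relates $\omega$ to the Gaussian width fixed point, and Section \ref{sec:examples} contains examples. The longer proofs are in the appendices, where the results we quote are also stated.

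\section{Lower Bound}\label{sec:lower}

\subsection{Principal Scales}

We begin with elementary facts. The support function of an intersection of two bodies is the infimal convolution of their support functions, so
\begin{equation}\label{eq:infconv}
h_\lambda(x):=h_{S_\lambda}(x)=\min_{x=y+z}\big\{\lambda\|y\|_K+\lambda^{-1}\|z\|_{\Kp}\big\}.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $S_\lambda\subseteq B$, and $(\frac\lambda\mu\wedge\frac\mu\lambda)S_\lambda\subseteq S_\mu$ for all $\lambda,\mu>0$.
\item[(ii)] $\rad(K)\wedge\tau\sqrt{2/\pi}\le\omega(K)\le\rad(K)$.
\item[(iii)] If $K_1\subseteq K_2\subseteq\Gamma K_1$, then $\Gamma^{-1}\omega(K_1)\le\omega(K_2)\le\Gamma\omega(K_1)$.
\end{enumerate}
\end{lemma}

Call $\lambda$ a \emph{principal scale} if $4S_\lambda$ contains a unit vector $u$. In that case $K$ contains a segment of length about $\lambda$ in the direction $u$, and lies in a slab of width about $\lambda$ orthogonal to $u$. For an ellipsoid, the principal scales are the semi-axes, up to constants. Only these scales matter in Definition \ref{def:omega}.

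\begin{lemma}\label{lem:principal}
Some principal scale $\lambda$ satisfies $\lambda\wedge\tau w(S_\lambda)\ge\omega(K)$. Every principal scale satisfies $\lambda\wedge\tau w(S_\lambda)\le4\omega(K)$.
\end{lemma}

\subsection{An Orthogonal Decomposition}

If $P$ is an orthogonal projection of rank $k$, then $\EE\|Pg\|_K\cdot\EE\|Pg\|_{\Kp}\gtrsim k$. When the reverse inequality holds, the norm and the dual norm behave, in most directions of the range of $P$, like those of a single Euclidean ball. The next theorem splits the whole space into a few such subspaces.

\begin{theorem}[Balanced Blocks]\label{thm:blocks}
For every body $K$ with $r_0B\subseteq K\subseteq r_1B$ there is an orthogonal decomposition $\RR^p=E_1\oplus\dots\oplus E_J$, with $J\le CL$, whose orthogonal projections $P_j$ satisfy
\[
\EE\|P_jg\|_K\cdot\EE\|P_jg\|_{\Kp}\le CL^4\dim E_j,\qquad j=1,\dots,J.
\]
\end{theorem}

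The first factor concerns the section of $K$ by $E_j$, and the second concerns the projection of $K$ onto $E_j$. The eigenspaces of the classical $\ell$-position would give $p$ in place of $\dim E_j$ on the right, which is too weak for small blocks. We therefore replace the determinant in the classical extremal problem by a product of tail sums of singular values.

\subsection{Disguising the Constraint as an Ellipsoid}

An answer of the oracle is certified by a few points and supporting half-spaces.

\begin{lemma}\label{lem:certify}
Let $\cE$ be a centered ellipsoid. To each query $y$ one can measurably associate points $x_1,x_2,x_3\in\cE$ and vectors $\nu_1,\nu_2,\nu_3$ with the following property. If a body $H$ satisfies $x_i\in H$ and $h_H(\nu_i)\le h_\cE(\nu_i)$ for $i=1,2,3$, then the oracles of $H$ and $\cE$ agree at $y$.
\end{lemma}

\begin{proof}
We may assume $y\ne0$. Take $x_1=\Pi_\cE(y)$ and $\nu_1=y-x_1$. Take $x_2=y/\|y\|_\cE$, and let $\nu_2$ be the outer unit normal of $\cE$ there. Take $\nu_3=y$, and let $x_3$ maximize $\langle\cdot,y\rangle$ over $\cE$. In each case $\langle x_i,\nu_i\rangle=h_\cE(\nu_i)$. The hypothesis therefore says that $x_i$ maximizes $\langle\cdot,\nu_i\rangle$ over $H$. This gives $\Pi_H(y)=x_1$, $\|x_2\|_H=1$ and $h_H(y)=h_\cE(y)$.
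\end{proof}

The lower bound now goes as follows. We take the direction $u$ of a principal scale from Lemma \ref{lem:principal}, decompose $u^\perp$ by Theorem \ref{thm:blocks}, and attach $u$ to the block that contributes most to $w(S_\lambda)$. Let $\cE$ be an ellipsoid that is round on each block, with suitable radii, and set
\begin{equation}\label{eq:Kprime}
K'=\conv\big((K\cap\cE)\cup\Gamma^{-1}K\big).
\end{equation}
After an independent random rotation of each block, $K'$ answers all queries as $\cE$ does, with high probability. This remains true for queries that depend on data generated by a signal of size about $\omega(K)/\Gamma$ along the rotated $u$. The estimator thus learns only which block contains the signal, and that block is too large for this to help.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C_1>0$ such that the following holds. For every body $K$, every $T\ge1$ and every $\Gamma\ge C_1L^5\log(eLT)$, there is a body $K'$ with $\Gamma^{-1}K\subseteq K'\subseteq K$ such that every $T$-query estimator, run with the oracle of $UK'$, satisfies
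\[
\sup_{U\in O(p)}\ \sup_{\theta\in UK'}\ \EE\|\hat\theta-\theta\|_2^2\ \ge\ c\,\Gamma^{-2}\omega(K)^2 .
\]
\end{theorem}

The body $K'$ does not depend on the estimator. The only property of the design used in the proof is $\EE XX^\top=I$.

\section{Upper Bound}\label{sec:upper}

\subsection{The Estimator}

The vector $Z=n^{-1}\sum_iY_iX_i$ is unbiased for $\theta$. Algorithm \ref{alg} looks for a point of $K$ whose residual is no larger than noise when tested against each of the sets $S_\lambda$. It does not use $\sigma$, and it computes neither the blocks of Theorem \ref{thm:blocks} nor the radii $\rad(S_\lambda)$.

\begin{algorithm}
\caption{Multiscale Polar Estimator\label{alg}}
\KwInput{Data $\{(X_i,Y_i)\}_{i=1}^n$, an oracle for $K$, radii $r_0,r_1$}
$Z\gets n^{-1}\sum_iY_iX_i$ and $\cD\gets\{2^ir_0:0\le i\le\lceil\log_2\kappa\rceil\}$\;
Draw $m=\lceil C\log(en|\cD|)\rceil$ independent uniform unit vectors $\zeta_1,\dots,\zeta_m$\;
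For $\lambda\in\cD$, set $\hat w_\lambda\gets\frac{\sqrt p}{m}\sum_{l}h_\lambda(\zeta_l)$\;
Define the norm $\mathsf N(y)=\max_{\lambda\in\cD}h_\lambda(y)/\hat w_\lambda$\;
\Return{any $\hat\theta\in K$ with $\mathsf N(Z-\hat\theta)\le2\min_{x\in K}\mathsf N(Z-x)+r_0/\sqrt n$}
\end{algorithm}

\begin{lemma}\label{lem:time}
Once $Z$ is formed, Algorithm \ref{alg} can be carried out with a number of operations and membership queries that is polynomial in $p$ and $\log(en\kappa)$.
\end{lemma}

\subsection{Algorithm Error Bounds}

The first lemma is deterministic. It shows that the sets $S_\lambda$ together control the Euclidean norm.

\begin{lemma}\label{lem:interp}
For every $x\in\RR^p$, we have $\|x\|_2\le6\sum_{\lambda\in\cD}\rad(S_\lambda)\,h_\lambda(x)$.
\end{lemma}

The second says that, in every norm, $Z-\theta$ is no larger than Gaussian noise of level $\tau$. It is a multiplier inequality of a known type \citep[see][]{Men16}, and we include a short proof.

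\begin{lemma}\label{lem:noise}
For every norm $N$ and every $\theta\in K$, we have $(\EE N(Z-\theta)^2)^{1/2}\lesssim\tau\,\EE N(g)$.
\end{lemma}

\begin{theorem}\label{thm:upper}
For every body $K$, the output of Algorithm \ref{alg} satisfies
\[
\sup_{\theta\in K}\EE\|\hat\theta-\theta\|_2^2\lesssim\log^3(e\kappa)\,\omega(K)^2 .
\]
The same bound holds for any centered noise that is independent of the design and has $\EE\xi_i^4\le3\sigma^4$.
\end{theorem}

We can now state the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $C_1,C_2$ such that the following holds. If $T\ge(2p\log(en\kappa\Gamma))^{C_2}$ and $\Gamma\ge C_1L^5\log(eLT)$, then every body $K$ satisfies
\[
\Gamma^{-2}\,\omega(K)^2\ \lesssim\ \cR_{T,\Gamma}(K)\ \lesssim\ \Gamma^{3}\,\omega(K)^2 .
\]
The upper bound is attained in polynomial time by Algorithm \ref{alg}.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:lower}. For the upper bound, run Algorithm \ref{alg} on $K'\in\cK_\Gamma(K)$ with radii $r_0/\Gamma$ and $r_1$. By Lemma \ref{lem:time} it makes at most $T$ queries. Since $\omega$ is rotation invariant, Theorem \ref{thm:upper} and Lemma \ref{lem:basic}(iii) bound its risk by a constant times $\log^3(e\kappa\Gamma)\Gamma^2\omega(K)^2$. Finally, $\log^3(e\kappa\Gamma)\lesssim L^3+\log^3\Gamma\lesssim\Gamma$.
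\end{proof}

Thus, up to logarithms, the entropy rate is efficiently attainable on $\cK_\Gamma(K)$ if and only if $\omega(K)\lesssim\varepsilon^*$. If $p$ and $\kappa$ are polynomial in $n$, even $\exp(n^{o(1)})$ queries improve on Algorithm \ref{alg} by at most a factor $n^{o(1)}$, for a suitable $\Gamma=n^{o(1)}$.

\begin{remark}[Scope]
The lower bound concerns access through an oracle. It does not rule out better estimators that use an explicit description of the constraint. We do not treat nonsymmetric constraints, and we have not optimized the powers of the logarithms.
\end{remark}

\section{Comparison with the Gaussian Width}\label{sec:width}

The classical risk bound for least squares is $\delta(K)^2$, where
\[
\delta(K)=\max\{r\in[0,\rad(K)]:r^2\le\tau\,w(K\cap rB)\}.
\]
Both $\delta$ and $\varepsilon^*$ increase with $K$. The rate $\omega$ need not, and $\delta$ is the smallest monotone function above it.

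\begin{proposition}\label{prop:envelope}
$\delta(K)=\max\{\omega(H):H\subseteq K\text{ is a body}\}$, and $H=K\cap\delta(K)B$ attains the maximum.
\end{proposition}

\begin{proof}
Let $H\subseteq K$, $S=S_\lambda(H)$ and $r=\rad(S)(\lambda\wedge\tau w(S))$. Then $r\le\rad(K)$, $r\le\lambda$ and $r\le\tau w(S)$. Hence $rS\subseteq K\cap rB$ and $\tau w(K\cap rB)\ge r\tau w(S)\ge r^2$. This proves $\omega(H)\le\delta(K)$.

Now let $\delta=\delta(K)$ and $H=K\cap\delta B$. Since $H/\delta\subseteq B\subseteq\delta H^\circ$, we have $S_\delta(H)=H/\delta$. This set has radius one, so $\omega(H)\ge\delta\wedge\tau w(H)/\delta=\delta$.
\end{proof}

\begin{corollary}\label{cor:barrier}
Let $\Gamma=C_1L^5\log(eLT)$, and let $\psi$ be a rotation-invariant function of bodies. Suppose a $T$-query estimator has maximal risk at most $\psi(H)$ on every body $H$ whose circumradius is at most $\kappa\Gamma$ times its inradius.
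\begin{enumerate}
\item[(i)] If $\psi$ is monotone under inclusion, then $\psi(K)\gtrsim\Gamma^{-2}\delta(K)^2$.
\item[(ii)] If $\psi(H)\le\Gamma^a\psi(K)$ whenever $\Gamma^{-1}K\subseteq H\subseteq K$, then the risk of Algorithm \ref{alg} on $K$ is $\lesssim\Gamma^{a+3}\psi(K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{thm:lower} to $K\cap\delta(K)B$, whose ratio of radii is at most $\kappa$, and use Proposition \ref{prop:envelope}. For (ii), Theorem \ref{thm:lower} gives $\omega(K)^2\lesssim\Gamma^{a+2}\psi(K)$. Now apply Theorem \ref{thm:upper}.
\end{proof}

\citet{Men17} showed that procedures based on local entropy can break what he called the Gaussian complexity barrier. By part (i), no efficient oracle estimator breaks it by more than logarithms with a monotone, rotation-invariant guarantee, at any body. By part (ii), Algorithm \ref{alg} inherits, up to logarithms, every rotation-invariant guarantee of every efficient oracle estimator, provided the guarantee is stable under perturbations of the body.

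\section{Examples}\label{sec:examples}

In this section $\sigma=1$, and constants may depend on the exponents that define the classes.

\subsection{Ellipsoids}

Let $K$ have semi-axes $a_1\ge\dots\ge a_p>0$. Then $S_\lambda$ lies between the ellipsoid with semi-axes $\frac{a_l}\lambda\wedge\frac\lambda{a_l}$ and $\sqrt2$ times that ellipsoid. Each $a_i$ is a principal scale, and each principal scale is within a constant factor of some $a_i$. Lemma \ref{lem:principal} gives
\begin{equation}\label{eq:ellipsoid}
\omega(K)^2\asymp\max_{i\le p}\ \min\bigg\{a_i^2,\ \frac1n\sum_{l=1}^p\Big(\frac{a_l}{a_i}\wedge\frac{a_i}{a_l}\Big)^2\bigg\}.
\end{equation}

\subsubsection{Sobolev Ellipsoids}

Take $p=n$ and $a_i=i^{-\alpha}$. The minimax rate is $n^{-2\alpha/(2\alpha+1)}$. The sum in \eqref{eq:ellipsoid} is of order $i$ if $\alpha>1/2$, and of order $i^{2\alpha}n^{1-2\alpha}$ if $\alpha<1/2$. Hence
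\[
\omega(K)^2\asymp\begin{cases}n^{-2\alpha/(2\alpha+1)},&\alpha>1/2,\\ n^{-\alpha},&0<\alpha<1/2.\end{cases}
\]
The second exponent is the one found by \citet{BM93} for minimum contrast estimators below smoothness $1/2$. On constraints of this shape, no efficient oracle estimator improves on it.

\subsubsection{One Long Axis}

Let $2\le p\le n$, $a_1=a\in[\tau,\tau\sqrt p]$ and $a_2=\dots=a_p=\tau$. The minimax rate is $\tau^2$ for every such $a$, while \eqref{eq:ellipsoid} gives
\[
\omega(K)\asymp a\wedge\frac{\tau^2\sqrt p}{a}.
\]
The efficient rate increases until $a\asymp\tau p^{1/4}$ and then \emph{decreases}. A larger constraint can be computationally easier, because a longer axis is easier to find.

At $a=\tau\sqrt p$, Algorithm \ref{alg} has risk $\lesssim\tau^2\log^3p$. In contrast, the projection of $ae_1+\tau g$ onto $K$ has mean squared error $\gtrsim\tau^2p^{1/3}$ for large $p$. To see this, rescale to $\tau=1$. The projection maximizes $2\langle g,x-ae_1\rangle-\|x-ae_1\|_2^2$ over $K$. The slice $x_1=a-s$ has radius at most $\sqrt{2s/a}$, and at least $\sqrt{s/a}$ if $s\le a$. On the event that $|g_1|\le1$ and $\|g\|_2\asymp\sqrt p$, the maximum over this slice is thus at most $Cp^{1/4}\sqrt s+1$, and at least $cp^{1/4}\sqrt s-(s+1)^2$ if $s\le a$. The second expression reaches order $p^{1/3}$, so the maximizer has $s\gtrsim p^{1/6}$.

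\subsection{\texorpdfstring{$\ell_a$}{la} Balls}

Let $p=n$, and let $K$ be the unit ball of $\ell_a$ with $1<a<2$. Proposition \ref{prop:envelope} gives $\omega(K)^2\le\tau w(K)\lesssim n^{1/2-1/a}$. For the reverse bound, take $k=\lceil\sqrt n\rceil$ and $\lambda=k^{1/2-1/a}$. The set $S_\lambda$ contains a unit vector with $k$ equal nonzero coordinates. It also contains every vector with coordinates $\pm n^{-1/a}/\lambda$. So $\rad(S_\lambda)=1$ and $\tau w(S_\lambda)\gtrsim n^{1/2-1/a}/\lambda\asymp\lambda$. Therefore
\[
\omega(K)^2\asymp n^{1/2-1/a}.
\]
The entropy estimates of \citet{Sch84} give ${\varepsilon^*}^2\lesssim(\log(en)/n)^{1-a/2}$. For $a=4/3$, the two rates are $n^{-1/4}$ and $(\log(en)/n)^{1/3}$. Thresholding, and the estimator of \citet{Ney26}, approach the smaller rate by using the coordinate basis. Theorem \ref{thm:main} shows that this is impossible from oracle access to a body that is only known to be close to an $\ell_a$ ball in some basis.

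\appendix

\section{Proofs for Section \ref{sec:lower}}

We use the following standard facts about an arbitrary norm $N$ on $\RR^p$.

\begin{enumerate}
\item[(F1)] For $p\times p$ matrices $A,A'$ and $q\ge1$, we have $\EE N(AA'g)^q\le\|A'\|_{\mathrm{op}}^q\,\EE N(Ag)^q$.

\item[(F2)] Let $P$ be the orthogonal projection onto a subspace $E$ of dimension $k$, and let $q\ge2$. Gaussian concentration gives $(\EE N(Pg)^q)^{1/q}\le C_0\sqrt q\,\EE N(Pg)$, with $C_0$ absolute. The length and the direction of $Pg$ are independent, so a uniform unit vector $\zeta\in E$ satisfies
\[
(\EE N(\zeta)^q)^{1/q}\le C_0\sqrt{q/k}\ \EE N(Pg).
\]
By Markov's inequality, $N(\zeta)$ exceeds $e$ times the right side with probability at most $e^{-q}$.

\item[(F3)] If $f\colon\RR^p\to\RR^p$ is bounded and measurable and $G=\EE[f(g)g^\top]$, then
\[
(\EE N(Gg)^2)^{1/2}\le C\log(ep)\,(\EE N(f(g))^2)^{1/2}.
\]
This is Pisier's $K$-convexity estimate \citep[Theorem 2.5]{Pis89}, combined with John's theorem.
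\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) For $x\in S_\lambda$ we have $\|x\|_2^2\le\|x\|_K\|x\|_{\Kp}\le1$. The second inclusion is immediate from the definition.

(ii) The upper bound holds because $\lambda S_\lambda\subseteq K$. For $\lambda=\rad(K)$ we have $S_\lambda=K/\lambda$. This set has radius one, and hence Gaussian width at least $\sqrt{2/\pi}$.

(iii) Since $K_2^\circ\subseteq K_1^\circ\subseteq\Gamma K_2^\circ$, we have
\[
S_\lambda(K_2)\subseteq\sqrt\Gamma\,S_{\lambda/\sqrt\Gamma}(K_1),\qquad
S_\lambda(K_1)\subseteq\sqrt\Gamma\,S_{\lambda\sqrt\Gamma}(K_2).
\]
In both cases, each of the two factors in Definition \ref{def:omega} for the set on the left is at most $\sqrt\Gamma$ times the corresponding factor for the body and scale on the right.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:principal}]
The second claim is immediate. For the first, the function of $\lambda$ in Definition \ref{def:omega} is continuous by Lemma \ref{lem:basic}(i), and it tends to zero at $0$ and at $\infty$. Let $\mu$ be a maximizer, put $\varrho=\rad(S_\mu)\le1$, and pick $x\in S_\mu$ with $\|x\|_2=\varrho$. Then $h_\mu(x)=\varrho^2$. By \eqref{eq:infconv} we can write $x=y+z$ with
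\[
\|y\|_K\le\varrho^2/\mu,\qquad\|z\|_{\Kp}\le\mu\varrho^2 .
\]
Since $x\in S_\mu$, the triangle inequality also gives $\|y\|_{\Kp}\le2\mu$ and $\|z\|_K\le2/\mu$.

If $\|y\|_2\ge\varrho/2$, then $y/\|y\|_2\in4S_\lambda$ with $\lambda=\mu/\varrho$. Otherwise $\|z\|_2\ge\varrho/2$, and $z/\|z\|_2\in4S_\lambda$ with $\lambda=\mu\varrho$. In both cases $\lambda\ge\varrho\mu$ and $S_\lambda\supseteq\varrho S_\mu$. Hence $\lambda\wedge\tau w(S_\lambda)\ge\varrho(\mu\wedge\tau w(S_\mu))=\omega(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
For a $p\times p$ matrix $A$ with singular values $a_1(A)\ge\dots\ge a_p(A)$, set
\[
\ell(A)=(\EE\|Ag\|_K^2)^{1/2},\qquad t_m(A)=\sum_{i\ge m}a_i(A),\qquad t_m^*=\max\{t_m(A):\ell(A)\le1\}.
\]
The function $\ell$ is a norm. We have $\ell(A)\ge\|A\|_F/r_1$ and $\ell(I)\le\sqrt p/r_0$, so
\[
r_1\sqrt p\ge t_1^*\ge\dots\ge t_p^*\ge r_0/\sqrt p .
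\]
The nonempty sets $\{m:2^i\le t_m^*<2^{i+1}\}$, $i\in\mathbb Z$, are intervals, which we call \emph{levels}. Let $\cM$ consist of the first and the last index of each level. Then $p\in\cM$ and $\mu:=|\cM|\le CL$.

\medskip\noindent\textsc{Part 1:} An extremal matrix.

Let $A$ maximize $\Phi(A)=\prod_{m\in\cM}t_m(A)$ subject to $\ell(A)\le1$. The maximum is positive. Replacing $A$ by $(AA^\top)^{1/2}$ changes neither $\ell$ nor $\Phi$, so we may take $A$ positive definite. Write $a_i=a_i(A)$ and $t_m=t_m(A)$, and work in an orthonormal basis in which $A=\operatorname{diag}(a_1,\dots,a_p)$.

Since $\Phi$ is homogeneous of degree $\mu$, every matrix $G$ and $\eta>0$ satisfy $\Phi(A+\eta G)\le(1+\eta\ell(G))^\mu\Phi(A)$. Suppose that $t_m(A+\eta G)\ge t_m+\eta d_m-O(\eta^2)$ as $\eta\downarrow0$, with $d_m\ge0$, for all $m\in\cM$. Comparing first-order terms gives $\sum_{m\in\cM}d_m/t_m\le\mu\ell(G)$. In particular,
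\begin{equation}\label{eq:foc}
d_m\le\mu\,\ell(G)\,t_m\qquad\text{for all }m\in\cM .
\end{equation}

Fix $m\in\cM$, and let $G$ be a positive semidefinite matrix with $\ell(G)\le1$ and $t_m(G)=t_m^*$. On positive semidefinite matrices, $t_l(\cdot)$ is the minimum of $\tr(P\,\cdot)$ over orthogonal projections $P$ of rank $p-l+1$, so it is superadditive. Thus \eqref{eq:foc} applies with $d_l=t_l(G)$, and gives $t_m^*\le\mu t_m$.

For an arbitrary index $m$, let $m_-$ and $m_+$ be the first and last index of its level. Then
\begin{equation}\label{eq:level}
t_{m_-}\le t^*_{m_-}\le2t^*_{m_+}\le2\mu\,t_{m_+}\le2\mu\,t_m .
\end{equation}

\medskip\noindent\textsc{Part 2:} The dual norm on the trailing eigenspaces.

Call $m$ a \emph{cut} if $m=1$ or $a_{m-1}>a_m$. Fix a cut $m$, and let $P$ project onto the coordinates $m,\dots,p$. We claim that
\begin{equation}\label{eq:tail}
W:=\EE\|Pg\|_{\Kp}\le CL^3t_m .
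\end{equation}

Let $x(y)$ be a measurable maximizer of $\langle\cdot,y\rangle$ over $K$, and put $G=\EE[x(Pg)g^\top]$. By (F3), $\ell(G)\le CL$. Since $Pg$ and $(I-P)g$ are independent, $G=GP$. Also $\tr(PGP)=\EE\langle x(Pg),Pg\rangle=W$.

The matrix $PGP$ is symmetric and positive semidefinite. Indeed, on the range of $P$ the convex Lipschitz function $\|\cdot\|_{\Kp}$ has gradient $Px(y)$ almost everywhere. By Gaussian integration by parts, $PGP$ is therefore the Hessian at $0$ of the smooth convex function $y\mapsto\EE\|y+Pg\|_{\Kp}$ on that range.

The remaining block $(I-P)GP$ does not affect singular values to first order. To see this, for each pair $i<m\le l$ solve
\[
a_l\Omega_{il}+a_i\Omega'_{il}=-G_{il},\qquad a_i\Omega_{il}+a_l\Omega'_{il}=0,
\]
which is possible because $a_i>a_l$. Extend $\Omega$ and $\Omega'$ to antisymmetric matrices whose two diagonal blocks vanish. Then $\Omega A+A\Omega'=-(I-P)GP$, and so
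\[
e^{\eta\Omega}(A+\eta G)e^{\eta\Omega'}=A+\eta PGP+O(\eta^2).
\]
The two exponentials are orthogonal. Hence the singular values of $A+\eta G$ are within $O(\eta^2)$ of the eigenvalues of $A+\eta PGP$. For small $\eta$, the first $m-1$ of these eigenvalues are $a_1,\dots,a_{m-1}$. The others are at least $a_m,\dots,a_p$ respectively, and their sum is $t_m+\eta W$.

So \eqref{eq:foc} applies with $d_l=W$ for $l\le m$ and $d_l=0$ for $l>m$. Using it at the index $m_-$, and then \eqref{eq:level}, we get $W\le CL\mu\,t_{m_-}\le2CL\mu^2t_m$. This proves \eqref{eq:tail}.

\medskip\noindent\textsc{Part 3:} Forming the blocks.

Given a cut $m$, let $i\ge m$ be the largest index with
\begin{equation}\label{eq:choice}
(i-m+1)\,a_i\ge\frac{t_m}{2\log(ep)} .
\end{equation}
Since $\sum_{l\le p}1/l\le\log(ep)$, the indices that violate \eqref{eq:choice} contribute at most $t_m/2$ to $t_m$. Hence $i$ exists, and $t_{i+1}\le t_m/2$ if $i<p$. In that case maximality also forces $a_{i+1}<a_i$, so $i+1$ is a cut.

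Let $E$ be the span of the coordinates $m,\dots,i$, with projection $P_E$. By (F1) and $P_E=A\cdot A^{-1}P_E$, we have $\EE\|P_Eg\|_K\le\ell(P_E)\le1/a_i$. By (F1), \eqref{eq:tail} and \eqref{eq:choice},
\[
\EE\|P_Eg\|_{\Kp}\le CL^3t_m\le2CL^4a_i\dim E .
\]
So $E$ satisfies the inequality of the theorem.

Start at $m=1$, and repeat the construction from $i+1$ until the indices are exhausted. The tail sum at least halves at each step. Since $t_1/t_p\le\mu t_1^*/t_p^*\le\mu p\kappa$, there are at most $CL$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $\omega=\omega(K)$ and $s=\omega/(8\Gamma)$. We must show that the risk is at least a constant multiple of $s^2$.

Suppose first that $s\le\tau$. Take $K'=K$ and $U=I$. By Lemma \ref{lem:basic}(ii) there is $v\in K$ with $\|v\|_2=s/2$. The laws of the data under $v$ and $-v$ have Kullback--Leibler divergence $2\|v\|_2^2/\tau^2\le1/2$, and Le Cam's two-point bound gives the claim.

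Assume from now on that $s>\tau$. By Lemma \ref{lem:principal} there are $\lambda>0$ and a unit vector $u$ such that
\begin{equation}\label{eq:u}
\|u\|_K\le4/\lambda,\qquad\|u\|_{\Kp}\le4\lambda,\qquad\lambda\wedge\tau w(S_\lambda)\ge\omega .
\end{equation}
In particular, $\sqrt p\ge w(S_\lambda)\ge8\Gamma\ge2$.

\medskip\noindent\textsc{Part 1:} Choosing the block that hides $u$.

Apply Theorem \ref{thm:blocks} to $K_0=K\cap u^\perp$ in the space $u^\perp$. By \eqref{eq:u}, every $x\in K$ has $x-\langle x,u\rangle u\in17K_0$. Hence $\|y\|_{\Kp}\le17h_{K_0}(y)$ for $y\in u^\perp$. We obtain $u^\perp=E_1\oplus\dots\oplus E_J$, with $J\le CL$, such that
\[
M_j:=\EE\|P_jg\|_K,\qquad W_j:=\EE\|P_jg\|_{\Kp},\qquad k_j:=\dim E_j
\]
satisfy $M_jW_j\le\Lambda k_j$, where $1\le\Lambda\le CL^4$. Put
\[
q=\log(600(J+2)T),\qquad Q=(eC_0+16)\sqrt q .
\]
We choose $C_1$ large enough that $\Gamma\ge Q^2\Lambda J$.

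Decompose $g$ along $u$ and the $E_j$. By \eqref{eq:infconv} and $S_\lambda\subseteq B$,
\[
w(S_\lambda)\le1+\sum_{j=1}^J\big(\lambda M_j\wedge W_j/\lambda\big).
\]
After relabeling the blocks, we therefore have $r:=w(S_\lambda)/(2J)\le\lambda M_1\wedge W_1/\lambda$. Together with \eqref{eq:u}, this gives
\begin{equation}\label{eq:uhidden}
\|u\|_K\le4M_1/r,\qquad\|u\|_{\Kp}\le4W_1/r,\qquad r^2\le M_1W_1\le\Lambda k_1 .
\end{equation}
Moreover, $s/\tau\le w(S_\lambda)/(8\Gamma)=rJ/(4\Gamma)\le r/(100\sqrt\Lambda)$. Hence
\begin{equation}\label{eq:sizes}
1\le\frac s\tau\le\frac{r\wedge\sqrt{k_1}}{100}.
\end{equation}

Let $F_1=E_1\oplus\RR u$, and let $F_j=E_j$ for $j\ge2$. Write $y_{(j)}$ for the component of $y$ in $F_j$. Define
\[
\rho_j=\frac{\sqrt{k_j}}{Q\sqrt J\,M_j},\qquad
\cE=\Big\{x:\sum_j\|x_{(j)}\|_2^2/\rho_j^2\le1\Big\},
\]
and define $K'$ by \eqref{eq:Kprime}. Then $\Gamma^{-1}K\subseteq K'\subseteq K$.

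\medskip\noindent\textsc{Part 2:} The prior and the posterior.

Let $k=k_1+1\ge10^4$ and $v=s^2/k$. Draw $\theta$ from the centered Gaussian law on $F_1$ with covariance $vI$. Given $\theta$, generate the data, and independently draw $U$ uniformly among the orthogonal maps that preserve every $F_j$ and satisfy $Uu=\theta/\|\theta\|_2$. Since $U\cE=\cE$,
\begin{equation}\label{eq:UK}
UK'=\conv\big((UK\cap\cE)\cup\Gamma^{-1}UK\big).
\end{equation}

Given the data, $\theta$ is Gaussian on $F_1$ with some mean $\bar\theta$ and with covariance $\Sigma=(v^{-1}I+H)^{-1}$, where $H$ is the compression of $\sigma^{-2}\sum_iX_iX_i^\top$ to $F_1$. We have $vI-v^2H\preceq\Sigma\preceq vI$ and $\EE\tr H=k/\tau^2$. Hence
\[
\EE\|\bar\theta\|_2^2=vk-\EE\tr\Sigma\le\frac{v^2k}{\tau^2}=\frac{s^4}{k\tau^2}.
\]
By the inequalities of Markov and Chebyshev, the event
\[
\cG=\Big\{s/2\le\|\theta\|_2\le2s,\quad\|\bar\theta\|_2\le\frac{10s^2}{\tau\sqrt k}\Big\}
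\]
has probability at least $0.98$. On $\cG$ we have $\|U^{-1}\theta\|_K\le8s/\lambda\le1/\Gamma$, so $\theta\in UK'$.

\medskip\noindent\textsc{Part 3:} Vectors computed from the data are typical for both norms.

Let $y$ be a function of the data and of independent randomness. Let $(N,N_j)$ be either $(\|\cdot\|_K,M_j)$ or $(\|\cdot\|_{\Kp},W_j)$. We claim that on $\cG$, outside an event of probability $(J+2)e^{-q}$,
\begin{equation}\label{eq:typical}
N(U^{-1}y)\le Q\sum_{j=1}^J\frac{N_j}{\sqrt{k_j}}\,\|y_{(j)}\|_2 .
\end{equation}

Conditionally on $\theta$, the data and the extra randomness, we can write
\[
U^{-1}y=\alpha u+\sum_j\beta_j\zeta_j,\qquad\alpha=\frac{\langle y_{(1)},\theta\rangle}{\|\theta\|_2},\qquad0\le\beta_j\le\|y_{(j)}\|_2,
\]
where $\zeta_j$ is a uniform unit vector in $E_j$. By (F2), outside an event of probability $Je^{-q}$ we have $N(\zeta_j)\le eC_0\sqrt{q/k_j}\,N_j$ for all $j$.

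To bound $\alpha$, condition only on the data and the extra randomness. Since $\Sigma\preceq vI$, outside an event of probability $2e^{-q}$ we have $|\langle y_{(1)},\theta-\bar\theta\rangle|\le\|y_{(1)}\|_2\,s\sqrt{2q/k}$. On $\cG$, this and \eqref{eq:sizes} give
\[
|\alpha|\le\|y_{(1)}\|_2\,\frac{20s/\tau+2\sqrt{2q}}{\sqrt k}\le4r\sqrt{q/k_1}\,\|y_{(1)}\|_2 .
\]
By \eqref{eq:uhidden}, $N(\alpha u)\le16\sqrt{q/k_1}\,N_1\|y_{(1)}\|_2$. The triangle inequality now proves \eqref{eq:typical}.

We need two consequences of \eqref{eq:typical}, both by the Cauchy--Schwarz inequality. If it holds for $\|\cdot\|_K$ at a point $x\in\cE$, then
\[
\|U^{-1}x\|_K\le J^{-1/2}\sum_j\|x_{(j)}\|_2/\rho_j\le1,
\]
so $x\in UK'$ by \eqref{eq:UK}. If it holds for $\|\cdot\|_{\Kp}$ at a vector $\nu$, then $W_j\le\Lambda k_j/M_j$ gives
\[
h_{UK}(\nu)\le Q^2\Lambda\sqrt J\sum_j\rho_j\|\nu_{(j)}\|_2\le Q^2\Lambda J\,h_\cE(\nu)\le\Gamma h_\cE(\nu),
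\]
so $h_{UK'}(\nu)\le h_\cE(\nu)$, again by \eqref{eq:UK}.

\medskip\noindent\textsc{Part 4:} Comparing two runs of the estimator.

Run the estimator with the oracle of $\cE$, and call the output $\hat\theta_0$. (If the procedure is undefined on some sequence of answers, let it stop and output $0$.) The queries of this run, and the at most $6T$ vectors that Lemma \ref{lem:certify} associates with them, depend only on the data and the internal randomness. Apply Part 3 to each of these vectors. On $\cG$, outside an event of probability $6T(J+2)e^{-q}=0.01$, the oracles of $UK'$ and $\cE$ agree at all these queries. By induction on the queries, the run with the oracle of $UK'$ and the same randomness then also outputs $\hat\theta_0$.

Let $e$ be a unit vector whose span contains $\hat\theta_0$, chosen as a function of $\hat\theta_0$. By Chebyshev's inequality, $|\langle e,\theta-\bar\theta\rangle|\le s/10$ outside an event of probability $100/k\le0.01$. On $\cG$, \eqref{eq:sizes} gives $\|\bar\theta\|_2\le s/10$. When both hold,
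\[
\|\hat\theta_0-\theta\|_2^2\ge\|\theta\|_2^2-\langle e,\theta\rangle^2\ge\frac{s^2}4-\frac{s^2}{25}\ge\frac{s^2}5 .
\]
So with probability at least $0.96$ we have both $\theta\in UK'$ and $\|\hat\theta-\theta\|_2^2\ge s^2/5$. Conditioning on $(U,\theta)$, we find a pair with $\theta\in UK'$ at which the risk is at least $s^2/6$.
\end{proof}

\section{Proofs for Section \ref{sec:upper}}

We use two further known results.

\begin{enumerate}
\item[(F4)] Let a convex body be given by a weak membership oracle, with known inner and outer balls. Then a Lipschitz convex function, given by an approximate evaluation oracle, can be minimized over the body to any accuracy. The running time is polynomial in the dimension and in the logarithms of the ratio of the radii and of the inverse relative accuracy \citep[Section 4.3]{GLS88}.

\item[(F5)] If a random vector $V$ satisfies $\|\langle V,e\rangle\|_{\psi_2}\le a$ for all unit $e$, then $(\EE N(V)^2)^{1/2}\le Ca\,\EE N(g)$ for every norm $N$. This follows from the generic chaining tail bound and Talagrand's majorizing measure theorem \citep[Theorems 8.5.5 and 8.6.1]{Ver18}.
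\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:time}]
By (F4) we can evaluate $h_K=\|\cdot\|_{\Kp}$ to any accuracy. This gives a weak membership oracle for $\Kp$, and hence for $S_\lambda$. For $\lambda\in\cD$ we have $(2\kappa)^{-1}B\subseteq S_\lambda\subseteq B$, so a second use of (F4) evaluates $h_\lambda$, and hence $\hat w_\lambda$ and $\mathsf N$. The same inclusions give
\[
(2\kappa)^{-1}\|y\|_2\le\sqrt p\,\mathsf N(y)\le2\kappa\|y\|_2 .
\]
If $\|Z\|_2\ge8\kappa^2r_1$, then $\mathsf N(x)\le\mathsf N(Z)/2$ on $K$, and $\hat\theta=0$ is a valid output. Otherwise a third use of (F4) minimizes $\mathsf N(Z-\cdot)$ over $K$. An inverse relative accuracy polynomial in $p$, $n$ and $\kappa$ suffices, and a slight contraction towards the origin makes the approximate minimizer feasible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
Write $\lambda_i=2^ir_0$ for $0\le i\le I=\lceil\log_2\kappa\rceil$, and put $c_i=h_{\lambda_i}(x)$. Lemma \ref{lem:basic}(i) gives $c_{i+1}\le2c_i$. By \eqref{eq:infconv}, $x=y_i+z_i$ with $\|y_i\|_K\le c_i/\lambda_i$ and $\|z_i\|_{\Kp}\le c_i\lambda_i$. Then
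\[
x=z_0+\sum_{i<I}(y_i-y_{i+1})+y_I .
\]
Since $\|\cdot\|_K\le r_0^{-2}\|\cdot\|_{\Kp}$, we have $z_0\in c_0S_{\lambda_0}$. Since $\|\cdot\|_{\Kp}\le r_1^2\|\cdot\|_K$ and $\lambda_I\ge r_1$, we have $y_I\in c_IS_{\lambda_I}$. Finally, the vector $y_i-y_{i+1}=z_{i+1}-z_i$ has $K$-norm at most $2c_i/\lambda_i$ and $\Kp$-norm at most $5c_i\lambda_i$, so it lies in $5c_iS_{\lambda_i}$. Adding the Euclidean norms of these pieces proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Let $\epsilon_i$ be independent random signs. For $t>0$, let $I_t=\{i:|Y_i|>t\}$ and $\pi_t=\PP(|Y_1|>t)$. We have $\EE Y_iX_i=\theta$. Symmetrization, the identity $|Y_i|=\int_0^\infty\mathbf 1\{i\in I_t\}\,dt$ and Minkowski's inequality give
\[
\big(\EE N(Z-\theta)^2\big)^{1/2}\le\frac2n\int_0^\infty\bigg(\EE N\Big(\sum_{i\in I_t}\epsilon_iX_i\Big)^2\bigg)^{1/2}dt .
\]
Fix $t$ with $\pi_t>0$, and condition on $I_t$. The vectors $\epsilon_iX_i$, $i\in I_t$, are then independent and symmetric. For a unit vector $e$, the conditional mean of $\exp(\langle X_i,e\rangle^2/b^2)$ is at most $2/\pi_t$. By Jensen's inequality, the conditional $\psi_2$ norm of $\langle X_i,e\rangle$ is at most $b\sqrt{\log_2(2/\pi_t)}$. The sum therefore satisfies the hypothesis of (F5) with $a=Cb\sqrt{|I_t|\log(2/\pi_t)}$.

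Since $\EE|I_t|=n\pi_t$, the integrand is at most
\[
Cb\sqrt{n\pi_t\log(2/\pi_t)}\ \EE N(g)\lesssim\sqrt n\,\pi_t^{1/3}\,\EE N(g).
\]
Finally, $\pi_t\le1\wedge(\EE Y_1^4/t^4)$, so $\int_0^\infty\pi_t^{1/3}dt\le4(\EE Y_1^4)^{1/4}\lesssim\sigma+r_1\lesssim\sigma$. The only properties of the noise that we used are those listed in Theorem \ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By (F2), $\sqrt p\,h_\lambda(\zeta_l)$ has $\psi_2$ norm at most $Cw(S_\lambda)$. Its mean is $w(S_\lambda)\sqrt p/\EE\|g\|_2$, which lies between $w(S_\lambda)$ and $\sqrt{\pi/2}\,w(S_\lambda)$. By the choice of $m$, with probability at least $1-1/n$,
\begin{equation}\label{eq:mc}
w(S_\lambda)/2\le\hat w_\lambda\le2w(S_\lambda)\qquad\text{for all }\lambda\in\cD .
\end{equation}
The complementary event contributes at most $4\rad(K)^2/n\lesssim\rad(K)^2\wedge\tau^2\lesssim\omega(K)^2$ to the risk, by Lemma \ref{lem:basic}(ii).

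Now fix $\zeta_1,\dots,\zeta_m$ for which \eqref{eq:mc} holds. They are independent of the data. By (F2), each $h_\lambda(g)/\hat w_\lambda$ has bounded $\psi_2$ norm, so $\EE\mathsf N(g)\lesssim\sqrt{\log(e|\cD|)}$. Put $\Delta=\hat\theta-\theta$. Since $\theta\in K$, the definition of $\hat\theta$ gives $\mathsf N(\Delta)\le3\mathsf N(Z-\theta)+r_0/\sqrt n$. Hence, by Lemma \ref{lem:noise},
\begin{equation}\label{eq:NDelta}
\EE\mathsf N(\Delta)^2\lesssim\tau^2\log(e|\cD|).
\end{equation}

For $\lambda\in\cD$ we have two bounds on $h_\lambda(\Delta)$. By \eqref{eq:infconv}, it is at most $\lambda\|\Delta\|_K\le2\lambda$. By \eqref{eq:mc}, it is at most $2w(S_\lambda)\mathsf N(\Delta)$. Therefore
\[
h_\lambda(\Delta)\le2\Big(1+\frac{\mathsf N(\Delta)}\tau\Big)\big(\lambda\wedge\tau w(S_\lambda)\big).
\]
Lemma \ref{lem:interp} and Definition \ref{def:omega} now give
\[
\|\Delta\|_2\le12\,|\cD|\Big(1+\frac{\mathsf N(\Delta)}\tau\Big)\omega(K).
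\]
Squaring and using \eqref{eq:NDelta}, we obtain $\EE\|\Delta\|_2^2\lesssim|\cD|^2\log(e|\cD|)\,\omega(K)^2$. Since $|\cD|\lesssim\log(e\kappa)$, the proof is complete.
\end{proof}

\end{document}
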